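\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\axiom}[1]{\smallskip\noindent\textbf{#1.}\;}
\newcommand{\done}[1]{\hfill$\diamond$ Claim~\ref{#1}\medskip}

\begin{document}

\title{All Allocation Rules That Are Immune to Coalitional Manipulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Basteck and Huettner call an allocation rule immune to coalitional manipulation if it is reallocation-proof and weakly coalitionally monotonic. For three or more players, we determine all immune rules without assuming efficiency, symmetry, or the null player property. Each consists of a common base payment, a rescaled Shapley value, and bilateral transfers, and the transfers cancel if and only if the rule is symmetric. This holds for unrestricted, superadditive, and convex games, among others. It follows that Basteck and Huettner's characterization of the Shapley value fails precisely when the grand coalition has worth zero. We replace it by a characterization that does not assume efficiency. We also determine the symmetric immune rules on every open, convex, and permutation-invariant domain, and give a necessary and sufficient condition for such a domain to admit additional rules.
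\end{abstract}

\section{Introduction}

Allocation rules for coalitional games are used to share costs, to reward contributions, and to attribute the predictions of statistical models to features. Those who report the game often have a stake in the result. One would therefore like to know which rules give no group a reason to misreport.

\citet{BH} formalize this question by two axioms. \emph{Reallocation-proofness} says that a coalition gains nothing from shifting worth among its subcoalitions. \emph{Weak coalitional monotonicity}, due to \citet{Zhou}, says that it gains nothing from understating its own worth. A rule with both properties is \emph{immune} to coalitional manipulation. Their main theorem states that, with three or more players, the Shapley value is the only immune rule that satisfies efficiency, symmetry, and the null player property.

In this paper, we drop all three of these additional axioms. Our main result states that a rule is immune if and only if each player's payoff is the sum of
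\begin{itemize}
\item a base payment, common to all players and nondecreasing in the worth of the grand coalition,
\item a nonnegative multiple of the difference between the player's Shapley value and the equal share, with a factor that depends only on the worth of the grand coalition, and
\item bilateral transfers, each of which depends only on the worth of the grand coalition and on the synergies of the two players involved, and which obey an explicit bound.
\end{itemize}
The rule is symmetric if and only if the transfers can be omitted. No linearity, continuity, or measurability is assumed. The result holds on the two domains of Basteck and Huettner, the unrestricted and the superadditive one, and on many others.

The classification shows that their theorem needs a correction. Its five axioms imply the Shapley payoffs whenever the grand coalition has nonzero worth. In the remaining games they permit any fixed nonnegative multiple of these payoffs. We obtain a valid characterization by asking that players receive their individual worths in additive games. Efficiency is then redundant, and symmetry can be weakened to the sign symmetry of \citet{Casajus}.

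We next ask on which domains immunity is this restrictive. We determine the symmetric immune rules on every open and convex set of games that is invariant under permutations. No new rules appear if and only if the Shapley value is unbounded among games that share the worth and the dividend of the grand coalition. On monotone games, even continuity and the dummy player property do not restore uniqueness.

Besides \citet{BH}, the closest results are the following. \citet{CH} characterize the convex mixtures of the Shapley value and equal division by efficiency, symmetry, and weak monotonicity, which is stronger than immunity for efficient rules. \citet{GMS} characterize the affine mixtures by efficiency, symmetry, linearity, and an axiom that is equivalent to reallocation-proofness for efficient rules. We recover both theorems, and extend the first to superadditive and convex games. For claims problems, \citet{JMS} describe all reallocation-proof rules by means of additive functions. Our question and the first step of our proof follow theirs.

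Section~\ref{sec.problem} gives an example and the definitions. Section~\ref{sec.main} contains the main result, and Section~\ref{sec.domain} examines the role of the domain. Section~\ref{sec.compare} turns to characterizations by marginal contributions, and Section~\ref{sec.conclusion} concludes. Proofs and counterexamples are in the appendix.

\section{Problem formulation}\label{sec.problem}

We begin with an immune rule that differs from the Shapley value, and then state the definitions and axioms.

\subsection{Example with three players}\label{sec.example}

Three features move a prediction away from its baseline by $6$, $-6$, and $0$, and they do not interact. The worth of a set of features is the sum of their effects. The Shapley value attributes $(6,-6,0)$.

Now consider the rule that pays the Shapley value if the grand coalition has nonzero worth, and pays zero to everyone otherwise. In the example it attributes $(0,0,0)$. This rule is efficient and symmetric, and null players receive nothing. It is also immune. Indeed, the only manipulation that changes the worth of the grand coalition is underreporting by the grand coalition itself, and this does not pay under an efficient rule. Any other manipulation leads to a game that is treated by the same branch of the rule, and both the Shapley value and the zero rule are immune.

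The same rule works for any number of players, and the game above is superadditive. Hence Theorem~2 of \citet{BH} is not correct as stated on either of their domains.\footnote{We refer to the arXiv version. The equivalent Theorem~4 is affected in the same way. Claims~3 and~6 of the proof infer the slope of an additive function from its value at $\mu=v(N)/n$, which requires $\mu\neq0$.}

\subsection{Basic definitions}

Throughout, $N=\{1,\dots,n\}$ and $n\geq3$.\footnote{For $n=2$, immunity says only that the total payoff is a nondecreasing function of $v(N)$ and that player $i$'s payoff is nondecreasing in $v(\{i\})$.} A game is a map $v\colon2^N\to\R$ with $v(\varnothing)=0$. For nonempty $T$, the unanimity game $u_T$ has worth one at all supersets of $T$, and the game $e_T$ has worth one at $T$. All their other worths are zero. We identify $x\in\R^N$ with the additive game $S\mapsto x_S=\sum_{i\in S}x_i$. The \emph{dividends} $d^v(T)$ are the coefficients in $v=\sum_Td^v(T)u_T$.

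The \emph{marginal contributions} of $i$ are the numbers $v(S\cup\{i\})-v(S)$ for $S\subseteq N\setminus\{i\}$. Player $i$ is a \emph{dummy} if they all equal $v(\{i\})$, and \emph{null} if they all vanish. Players $i$ and $j$ are \emph{symmetric} if exchanging them leaves $v$ unchanged. Their \emph{synergies} are the numbers
\[
v(S\cup\{i,j\})-v(S\cup\{i\})-v(S\cup\{j\})+v(S),\qquad S\subseteq N\setminus\{i,j\}.
\]

A rule on a domain $\V$ of games is a map $\varphi\colon\V\to\R^N$, and we write $\varphi_M=\sum_{i\in M}\varphi_i$. The value of \citet{Shapley} and the equal division value are
\[
\Sh_i(v)=\sum_{T\ni i}\frac{d^v(T)}{|T|},\qquad \ED_i(v)=\frac{v(N)}{n}.
\]

We call $\V$ \emph{upward closed} if it contains the null game and, together with $v$, contains $v+x$ and $v+\lambda u_T$ for all $x\in\R^N$, $\lambda\geq0$, and $T\neq\varnothing$. Examples are the sets of all games, of superadditive games, of convex games, and of balanced or totally balanced games.\footnote{Replacing $\varphi$ by $v\mapsto-\varphi(-v)$ carries our results over to the negatives of these domains, such as subadditive or concave games.}

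The following axioms are imposed for all $v\in\V$ and all players.

\axiom{Efficiency, E} $\varphi_N(v)=v(N)$.

\axiom{Null Player, N} If $i$ is null in $v$, then $\varphi_i(v)=0$.

\axiom{Symmetry, S} If $i$ and $j$ are symmetric in $v$, then $\varphi_i(v)=\varphi_j(v)$.

\subsection{Axioms against manipulation}

A rule is \emph{immune} if it satisfies the next two axioms.

\axiom{Reallocation-proofness, R} Let $v,w\in\V$ and $M\subseteq N$. If $v(M)=w(M)$ and
\[
v(S\cup T)-v(S)=w(S\cup T)-w(S)\quad\text{for all }S\subseteq M,\ T\subseteq N\setminus M,
\]
then $\varphi_M(v)\geq\varphi_M(w)$.

\axiom{Weak Coalitional Monotonicity, W} Let $\varnothing\neq M\subseteq N$ and $t>0$. If $v$ and $v+te_M$ belong to $\V$, then $\varphi_M(v+te_M)\geq\varphi_M(v)$.

\smallskip
Basteck and Huettner show that, for efficient rules, \textbf{R} is equivalent to the following property.

\axiom{Constrained Marginality, CM} If $v(N)=w(N)$ and $i$ has the same marginal contributions in $v$ and $w$, then $\varphi_i(v)=\varphi_i(w)$.

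\smallskip
We use a version of their equivalence that does not need efficiency.

\begin{lemma}\label{lem.cm}
On any domain, $\varphi$ satisfies \textbf{R} if and only if it satisfies \textbf{CM} and $\varphi_N(v)$ depends only on $v(N)$.
\end{lemma}

\section{Immunity leaves only rescaling and bilateral transfers}\label{sec.main}

A system of \emph{bilateral transfers} consists of functions $\tau_{ij}\colon\V\to\R$, $i\neq j$, such that $\tau_{ij}=-\tau_{ji}$ and $\tau_{ij}(v)$ depends only on $v(N)$ and the synergies of $i$ and $j$ in $v$. We read $\tau_{ij}$ as a payment from $j$ to $i$.

\begin{theorem}\label{thm.main}
Let $\V$ be upward closed. A rule $\varphi$ is immune if and only if
\begin{equation}\label{eq.main}
\varphi_i(v)=\beta(v(N))+\alpha(v(N))\bigl(\Sh_i(v)-\ED_i(v)\bigr)+\sum_{j\neq i}\tau_{ij}(v)
\end{equation}
for a nondecreasing function $\beta\colon\R\to\R$, a function $\alpha\colon\R\to[0,\infty)$, and bilateral transfers $\tau$ that satisfy
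\begin{equation}\label{eq.cut}
\sum_{i\in M}\sum_{j\notin M}\bigl(\tau_{ij}(v)-\tau_{ij}(v+te_M)\bigr)\leq\frac{\alpha(v(N))\,t}{\binom{n}{|M|}}
\end{equation}
whenever $\varnothing\neq M\neq N$, $t>0$, and $v,v+te_M\in\V$. An immune rule is symmetric if and only if it has such a representation with $\tau=0$.
\end{theorem}

Condition~\eqref{eq.cut} says that a coalition that raises its worth loses no more in transfers than it gains from the Shapley term. It leaves the functional form of the transfers free. For $i\in M$ and $j\notin M$, adding $te_M$ changes exactly one synergy of $i$ and $j$, and changes it by $-t$. So \eqref{eq.cut} holds whenever each $\tau_{ij}$ is Lipschitz in each synergy with constant $\alpha(v(N))/(n^22^n)$.

We can now read off what the five axioms of Basteck and Huettner imply.

\begin{corollary}\label{cor.five}
Let $\V$ be upward closed.
\begin{enumerate}
\item[(i)] A rule satisfies \textbf{E}, \textbf{S}, \textbf{R}, and \textbf{W} if and only if there is $\alpha\colon\R\to[0,\infty)$ with
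\[
\varphi(v)=\alpha(v(N))\,\Sh(v)+\bigl(1-\alpha(v(N))\bigr)\ED(v).
\]
\item[(ii)] It also satisfies \textbf{N} if and only if there is $a\geq0$ such that $\varphi(v)=\Sh(v)$ whenever $v(N)\neq0$, and $\varphi(v)=a\,\Sh(v)$ whenever $v(N)=0$.
\end{enumerate}
\end{corollary}

Adding continuity to the five axioms thus gives the Shapley value. The next characterization avoids both continuity and efficiency. Its first axiom is implied by the dummy player property, which asks that a dummy $i$ receive $v(\{i\})$. Its second is due to \citet{Casajus}.

\axiom{Inessential Games, I} $\varphi(x)=x$ for every additive game $x$.

\axiom{Sign Symmetry, S$^-$} If $i$ and $j$ are symmetric in $v$, then $\varphi_i(v)$ and $\varphi_j(v)$ are both positive, both zero, or both negative.

\begin{theorem}\label{thm.shapley}
Let $\V$ be upward closed. The Shapley value is the unique immune rule that satisfies \textbf{I} and \textbf{S}$^-$.
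\end{theorem}

Appendix~\ref{app.counter} shows that the four axioms are independent. It also shows that \textbf{R} cannot be confined to the grand coalition and the coalitions with at most $n-2$ members.

\section{The role of the domain}\label{sec.domain}

In many applications payoffs are bounded once $v(N)$ is known, and the domain is then not upward closed. By an \emph{open domain} we mean a nonempty, open, and convex set of games that is invariant under permutations of the players. Examples are the strictly monotone games, the strictly superadditive games, and any open ball around a game in which all players are symmetric.

On such a domain, the factor $\alpha$ may depend on one more number, the dividend of the grand coalition. The next theorem says how. The functions in it are defined on the values that their arguments take on $\V$.

\begin{theorem}\label{thm.open}
Let $\V$ be an open domain, and write $c=v(N)$ and $z=d^v(N)$. A rule is symmetric and immune if and only if
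\[
\varphi_i(v)=\beta(c)+\alpha(c,z)\bigl(\Sh_i(v)-\ED_i(v)\bigr),
\]
where $\beta$ is nondecreasing, $\alpha$ is nonnegative and locally Lipschitz in $z$ for each $c$, and
\begin{equation}\label{eq.diff}
\alpha(c,z)+(-1)^{n-|M|}\binom{n}{|M|}\frac{\partial\alpha}{\partial z}(c,z)\bigl(\Sh_M(v)-\ED_M(v)\bigr)\geq0
\end{equation}
for all $\varnothing\neq M\neq N$ and all $v\in\V$ at which the derivative exists.
\end{theorem}

A \emph{slice} of $\V$ is a nonempty set that consists of all games in $\V$ with given values of $c$ and $z$.

\begin{corollary}\label{cor.dichotomy}
Let $\V$ be an open domain.
\begin{enumerate}
\item[(i)] If $\Sh$ is unbounded on some slice, then the symmetric immune rules are exactly those of the form \eqref{eq.main} with $\beta$ nondecreasing, $\alpha\geq0$, and $\tau=0$.
\item[(ii)] Otherwise, there is a continuous, efficient, symmetric, and immune rule that is not of this form, and that agrees with $\Sh$ in every game with a dummy player.
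\end{enumerate}
\end{corollary}

Strictly superadditive games fall under (i), and strictly monotone games under (ii). Appendix~\ref{app.counter} gives an explicit rule with the properties in (ii) on the set of all monotone games. So the problem in Section~\ref{sec.example} cannot be avoided by restricting attention to nonnegative superadditive games.

\section{Comparison to characterizations by marginal contributions}\label{sec.compare}

Theorems~\ref{thm.main} and~\ref{thm.open} rest on a description of the rules that satisfy \textbf{R} alone. A function $A\colon\R\to\R$ is \emph{additive} if $A(a+b)=A(a)+A(b)$ for all $a,b$.

\begin{proposition}\label{pro.r}
Write $c=v(N)$ and $z=d^v(N)$.
\begin{enumerate}
\item[(i)] Let $\V$ be upward closed. A rule satisfies \textbf{R} if and only if there are a function $\beta$, additive functions $A_{c,z}$, and bilateral transfers $\tau$ with
\begin{equation}\label{eq.r}
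\varphi_i(v)=\beta(c)+A_{c,z}\bigl(\Sh_i(v)-\ED_i(v)\bigr)+\sum_{j\neq i}\tau_{ij}(v).
\end{equation}
\item[(ii)] Let $\V$ be upward closed or an open domain. A rule satisfies \textbf{R} and \textbf{S} if and only if it has the form \eqref{eq.r} with $\tau=0$.
\end{enumerate}
\end{proposition}

On the unrestricted domain, the null player neutrality of \citet{GMS} is a restatement of \textbf{CM}. They show that it characterizes the rules $\alpha\Sh+(1-\alpha)\ED$, $\alpha\in\R$, together with \textbf{E}, \textbf{S}, and linearity. They also give a nonlinear example built from a Hamel basis. Part (ii), with $\beta(c)=c/n$, lists all rules that appear when linearity is dropped. Their theorem is the linear case, in which all $A_{c,z}$ are one and the same linear function.

Two stronger axioms are due to \citet{Young} and \citet{BFJ}, respectively.

\axiom{Marginality, M} If $i$ has the same marginal contributions in $v$ and $w$, then $\varphi_i(v)=\varphi_i(w)$.

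\axiom{Weak Monotonicity, M$^-$} If $v(N)\geq w(N)$ and each marginal contribution of $i$ is at least as large in $v$ as in $w$, then $\varphi_i(v)\geq\varphi_i(w)$.

\begin{corollary}\label{cor.young}
\begin{enumerate}
\item[(i)] On every open domain, the Shapley value is the unique rule that satisfies \textbf{E}, \textbf{S}, and \textbf{M}.
\item[(ii)] On every upward closed domain, a rule satisfies \textbf{E}, \textbf{S}, and \textbf{M}$^-$ if and only if it equals $\alpha\Sh+(1-\alpha)\ED$ for some $\alpha\in[0,1]$.
\end{enumerate}
\end{corollary}

Part (i) is Young's theorem, which \citet{Pinter} has extended to several classes, including the strictly monotone games. Here it holds even on an arbitrarily small ball around a symmetric game, where by Corollary~\ref{cor.dichotomy} immunity admits many more rules.

Part (ii) characterizes the egalitarian Shapley values of \citet{Joosten}. It was proved for the unrestricted domain by \citet{CH}. \citet{BH} leave open how to carry that proof over to superadditive games. Our argument covers this domain.

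\section{Concluding remarks}\label{sec.conclusion}

On upward closed domains, the Shapley value emerges from the two immunity axioms alone, up to a base payment, a scale factor, and bilateral transfers. Each of the classical axioms then has a separate task. Efficiency fixes the base payment, and symmetry removes the transfers. The null player property fixes the scale factor, except when the grand coalition has worth zero.

Two cases are not covered. On open domains, we classify only the symmetric rules. On domains that are neither open nor upward closed, such as the set of all monotone games, we show by example that uniqueness can fail, but we do not classify the behavior of immune rules on the boundary.

\appendix
\section{Appendix}

We first introduce coordinates for games. The proofs follow, starting with Lemma~\ref{lem.cm} and Proposition~\ref{pro.r}, and the counterexamples come last.

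\subsection{Additional notation}

Let $H=\{x\in\R^N:x_N=0\}$ and $\T=\{T\subseteq N:2\leq|T|\leq n-1\}$. We write $e_i$ for $e_{\{i\}}$, $u_i$ for $u_{\{i\}}$, and $\mathbf 1_T$ for the unit vector of $\R^\T$ at $T$. Norms are maximum norms. To a game $v$ we assign
\[
c=v(N),\qquad z=d^v(N),\qquad s=\Sh(v)-\ED(v)\in H,\qquad y=(d^v(T))_{T\in\T}.
\]
This is a linear bijection onto $\R\times\R\times H\times\R^\T$, since the remaining dividends are
\[
d^v(\{i\})=\frac{c-z}{n}+s_i-\sum_{T\in\T,\,T\ni i}\frac{y_T}{|T|}.
\]
We therefore write $v=(c,z,s,y)$.

The marginal contributions of $i$ carry the same information as the dividends of the coalitions containing $i$. Likewise, the synergies of $i$ and $j$ carry the same information as the dividends of the coalitions containing both. This and direct calculation give the following facts.
\begin{enumerate}
\item[(F1)] Two games with the same $c$ give $i$ the same marginal contributions if and only if they agree in $z$, $s_i$, and $(y_T)_{T\ni i}$. Two games give $i$ and $j$ the same synergies if and only if they agree in $z$ and $(y_T)_{T\supseteq\{i,j\}}$.
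\item[(F2)] Players $i$ and $j$ are symmetric if and only if $s_i=s_j$ and $y$ is invariant under exchanging $i$ and $j$.
\item[(F3)] Adding $x\in H$ to a game adds $x$ to $s$ and leaves $c$, $z$, and $y$ unchanged.
\item[(F4)] The dividend of $T$ in $e_M$ is $(-1)^{|T|-|M|}$ if $T\supseteq M$, and zero otherwise. For $\varnothing\neq M\neq N$, adding $te_M$ leaves $c$ unchanged, adds $(-1)^{n-|M|}t$ to $z$, and adds $t/\binom{n}{|M|}$ to $s_M$.
\end{enumerate}

We identify the slice at $(c,z)$ with $\Omega=\{(s,y):(c,z,s,y)\in\V\}$, and let $Y$ be its projection to $\R^\T$.

If $\V$ is upward closed, membership in $\V$ depends only on $(z,y)$ and is preserved when any of these coordinates is raised. So $\Omega=H\times Y$, and $Y$ is an \emph{upper set}: $y\in Y$ and $y'\geq y$ imply $y'\in Y$. The values of $z$ that occur form an interval $Z$ that is unbounded above and independent of $c$.

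If $\V$ is an open domain, then $\Omega$ and $Y$ are open in $H\times\R^\T$ and $\R^\T$, respectively. Both are convex and invariant under permutations.

Finally, an additive function that is bounded below on a nondegenerate interval is linear \citep[Section~2.1]{Aczel}. In particular, an additive function vanishes if it is bounded below on $\R$ or constant on such an interval. If it is nonnegative on some interval $(0,\varepsilon)$, it equals $r\mapsto\alpha r$ with $\alpha\geq0$.

\subsection{Proofs}

\subsubsection{Proof of Lemma~\ref{lem.cm}}

Put $g=v-w$. The hypothesis of \textbf{R} says that $g(M)=0$ and $g(S)=g(S\cap M)$ for all $S$. Equivalently, $g(N)=0$ and all players outside $M$ are null in $g$. This condition is symmetric in $v$ and $w$, so \textbf{R} requires $\varphi_M(v)=\varphi_M(w)$.

Suppose \textbf{R} holds. The case $M=N$ shows that $\varphi_N(v)$ depends only on $v(N)$. Subtracting the case $M=N\setminus\{i\}$ gives \textbf{CM}. Conversely, these two properties show that the total payoff and the payoff of each player outside $M$ are the same in $v$ and $w$. Hence so is $\varphi_M$.

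\subsubsection{Proof of Proposition~\ref{pro.r}}

For a rule of the form \eqref{eq.r}, we have $\sum_iA_{c,z}(s_i)=A_{c,z}(0)=0$ and the transfers cancel, so $\varphi_N=n\beta(c)$. By (F1), the rule satisfies \textbf{CM}. Hence it satisfies \textbf{R}. If $\tau=0$, it satisfies \textbf{S} by (F2).

Conversely, let $\varphi$ satisfy \textbf{R} on a domain of either kind. By Lemma~\ref{lem.cm}, it satisfies \textbf{CM}, and $\varphi_N=n\beta(c)$ for some function $\beta$. Fix a slice $\Omega$ and regard $\varphi$ as a function of $(s,y)\in\Omega$. For $S\subseteq N$, let $\mathcal F_S$ be the space of functions $Y\to\R$ that depend only on $(y_T)_{T\supseteq S}$. We abbreviate $\mathcal F_{\{i\}}$ and $\mathcal F_{\{i,j\}}$ by $\mathcal F_i$ and $\mathcal F_{ij}$.

The first claim uses the Cauchy equation, as do \citet{JMS} and Claims~1 and~2 of \citet{BH}.

\begin{claim}\label{cl.separate}
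There are an additive function $A$ and functions $\psi_i\in\mathcal F_i$ with $\sum_i\psi_i=0$ such that $\varphi_i(s,y)=\beta(c)+A(s_i)+\psi_i(y)$ on $\Omega$.
\end{claim}

Consider a \emph{box} $B=\{s\in H:\|s-s^0\|<\varepsilon\}\times Q\subseteq\Omega$. If $\V$ is upward closed, we take $\varepsilon=\infty$ and $Q=Y$, so that $B=\Omega$. If $\V$ is an open domain, $Q$ is an open cube, and the boxes cover $\Omega$. In both cases, any two points of $Q$ are joined within $Q$ by finitely many changes of a single coordinate, by way of their coordinatewise maximum.

Fix $y\in Q$, and let $r\in H$ with $\|r\|<\varepsilon$. By \textbf{CM}, the difference $\varphi_i(s^0+r,y)-\varphi_i(s^0,y)$ depends on $r$ only through $r_i$. Call it $f_i(r_i)$. Then $f_i(0)=0$ and $\sum_if_i(r_i)=0$.

Vectors $r$ with entries $a,-a$ and zeros elsewhere give $f_i(a)=-f_j(-a)$ for $i\neq j$. Using a third player $k$, we get $f_i(a)=-f_k(-a)=f_j(a)$. So all $f_i$ equal one odd function $f$. Vectors with entries $a,b,-a-b$ now give
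\[
f(a+b)=f(a)+f(b)\quad\text{whenever }|a|,|b|,|a+b|<\varepsilon.
\]
Hence $A_y(a)=2^mf(2^{-m}a)$ is independent of $m$ for large $m$, and defines the unique additive extension of $f$ to $\R$.

Suppose $y,y'\in Q$ differ only in coordinate $T$. Since $T\neq N$, there is $i\notin T$, and by \textbf{CM} the function $f_i$ is the same for $y$ and $y'$. So $A_y=A_{y'}$, and all $A_y$ with $y\in Q$ equal one function $A$. Thus $\varphi_i-A(s_i)$ is independent of $s$ on $B$. By \textbf{CM}, it then depends on $B$ only on $(y_T)_{T\ni i}$.

If $\V$ is upward closed, this holds on $B=\Omega$. If $\V$ is an open domain, the additive functions of two overlapping boxes differ by a constant on an interval, so they are equal. As $\Omega$ is connected, one $A$ serves for all boxes. The points of $\Omega$ with given $(y_T)_{T\ni i}$ form a convex set. On this set $\varphi_i-A(s_i)$ is locally constant, and therefore constant.

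In both cases $\psi_i=\varphi_i-\beta(c)-A(s_i)$ defines an element of $\mathcal F_i$. These functions sum to zero because $\sum_iA(s_i)=0$. \done{cl.separate}

\begin{claim}\label{cl.transfers}
Let $\V$ be upward closed and $1\leq m\leq n$. If $\psi_i\in\mathcal F_i$ for $i\leq m$ and $\sum_{i\leq m}\psi_i=0$, then there are $\tau_{ij}=-\tau_{ji}\in\mathcal F_{ij}$ with $\psi_i=\sum_{j\leq m,\,j\neq i}\tau_{ij}$ for all $i\leq m$.
\end{claim}

On a product set, one would freeze the coordinates $T\not\ni m$ at a base point. Since $Y$ is only an upper set, we use a base point at infinity. Fix a linear functional $\Lambda$ on the space of real sequences that vanishes on sequences with finite support and maps $(1,1,\dots)$ to $1$. Such a functional exists by extension of a basis.

For $y\in Y$ and $K\in\mathbb N$, let $y^K$ arise from $y$ by setting all coordinates $T\not\ni m$ to $K$. Then $y^K\in Y$ for large $K$. For $f\colon Y\to\R$, define
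\[
Pf(y)=\Lambda\bigl((f(y^K))_K\bigr),
\]
where the finitely many undefined terms are set to zero. The operator $P$ is linear, and $Pf=f$ for $f\in\mathcal F_m$. Moreover, $P$ maps $\mathcal F_i$ into $\mathcal F_{im}$ for $i\neq m$. Indeed, if $y$ and $\tilde y$ agree at all $T\supseteq\{i,m\}$, then $y^K$ and $\tilde y^K$ agree at all $T\ni i$.

We now use induction on $m$. For $m=1$, we have $\psi_1=0$. For $m>1$, put $\tau_{im}=-\tau_{mi}=P\psi_i$ for $i<m$. Then
\[
\psi_m=P\psi_m=-\sum_{i<m}P\psi_i=\sum_{i<m}\tau_{mi}.
\]
The functions $\psi_i-\tau_{im}\in\mathcal F_i$, $i<m$, sum to zero. The induction hypothesis provides the remaining transfers. \done{cl.transfers}

Applying Claims~\ref{cl.separate} and~\ref{cl.transfers} on each slice, with $m=n$, yields functions $\tau_{ij}$ on $\V$ that depend only on $c$, $z$, and $(y_T)_{T\supseteq\{i,j\}}$. By (F1), they are bilateral transfers. This proves (i).

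Part (ii) follows from the next claim. Its proof applies the induction of \citet{Young} to mixed differences of payoffs, which allows it to stay inside the domain.

\begin{claim}\label{cl.symmetry}
If $\varphi$ also satisfies \textbf{S}, then the functions $\psi_i$ of Claim~\ref{cl.separate} vanish.
\end{claim}

Suppose $y\in Y$ is invariant under exchanging $i$ and $j$. Then there is $(s,y)\in\Omega$ with $s_i=s_j$. For an upward closed domain, take $s=0$. For an open domain, average any $(s,y)\in\Omega$ with its image under the exchange. By (F2) and \textbf{S},
\begin{equation}\label{eq.sym}
\psi_i(y)=\psi_j(y)\quad\text{if $y$ is invariant under exchanging $i$ and $j$.}
\end{equation}

Consider a list $L=((T_1,a_1),\dots,(T_k,a_k))$ with $k\geq0$, $T_l\in\T$, and $a_l\in\R$. Let $C(L)=T_1\cap\dots\cap T_k$, where $C(L)=N$ for $k=0$. Let $Y_L$ be the set of $y$ for which all points
\[
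y^J=y+\sum_{l\in J}a_l\mathbf 1_{T_l},\qquad J\subseteq\{1,\dots,k\},
\]
lie in $Y$. On $Y_L$, define
\[
\psi^L_i(y)=\sum_J(-1)^{k-|J|}\psi_i(y^J).
\]
We show by induction on $|C(L)|$ that $\psi^L=0$. The empty list then gives the claim.

Write $C=C(L)$. If $i\notin C$, then $i\notin T_l$ for some $l$, and the terms of $\psi_i^L$ cancel in pairs. So $\psi^L_i=0$ for $i\notin C$. This settles the case $C=\varnothing$.

Let $C\neq\varnothing$. Call a step from $y\in Y_L$ to $y+a\mathbf 1_T\in Y_L$ \emph{admissible} if $T\not\supseteq C$. Appending $(T,a)$ to $L$ then gives a list $L'$ with $C(L')\subsetneq C$ and $y\in Y_{L'}$. By the induction hypothesis,
\[
\psi^L(y+a\mathbf 1_T)-\psi^L(y)=\psi^{L'}(y)=0.
\]
So admissible steps do not change $\psi^L$.

From any $y\in Y_L$, finitely many admissible steps lead to a point $\bar y$ that is invariant under all permutations of $C$. Note that these permutations fix every $T\supseteq C$, and in particular every $T_l$.
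\begin{itemize}
\item If $\V$ is upward closed, $Y_L$ is an upper set. Raise the coordinates $T\not\supseteq C$, one at a time, to a common large value.
\item If $\V$ is an open domain, $Y_L$ is open, convex, and invariant under the permutations of $C$. Let $\bar y\in Y_L$ be the average of $y$ over these permutations. Then $\bar y_T=y_T$ for $T\supseteq C$. The segment from $y$ to $\bar y$ is a compact subset of $Y_L$. Divide it into sufficiently short pieces and traverse each piece one coordinate at a time.
\end{itemize}
All points $\bar y^J$ are invariant under the permutations of $C$. By \eqref{eq.sym}, $\psi^L_i(\bar y)$ is the same for all $i\in C$. It vanishes for $i\notin C$, and the sum over all $i$ is zero. Hence $\psi^L(y)=\psi^L(\bar y)=0$. \done{cl.symmetry}

\subsubsection{Proof of Theorem~\ref{thm.main}}

A rule of the form \eqref{eq.main} satisfies \textbf{R} by Proposition~\ref{pro.r}. Its total payoff is $n\beta(c)$, and $e_N=u_N$. So it satisfies \textbf{W} for $M=N$ if and only if $\beta$ is nondecreasing. For $\varnothing\neq M\neq N$, transfers within $M$ cancel, and (F4) gives
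\[
\varphi_M(v+te_M)-\varphi_M(v)=\frac{\alpha(c)\,t}{\binom n{|M|}}+\sum_{i\in M}\sum_{j\notin M}\bigl(\tau_{ij}(v+te_M)-\tau_{ij}(v)\bigr).
\]
So \textbf{W} for these coalitions is equivalent to \eqref{eq.cut}. If $\tau=0$, the rule is symmetric.

Now let $\varphi$ be immune, and represent it as in \eqref{eq.r}, with $\tau=0$ if $\varphi$ is symmetric. It remains to show that $A_{c,z}(r)=\alpha(c)r$ for some $\alpha(c)\geq0$.

Fix $c$ and two distinct numbers $z,z'\in Z$, labeled so that $z'=z+(-1)^{n-1}t$ with $t>0$. Let $v=(c,z,0,y)$, where all coordinates of $y$ equal a number $K$. Each game $v+te_i$ has grand worth $c$, grand dividend $z'$, and $y$-coordinates of at least $K-t$. So $v$ and all $v+te_i$ belong to $\V$ if $K$ is large.

Let $x\in H$. By (F1) and (F3), adding $x$ does not affect the transfers. Applying \textbf{W} to $M=\{i\}$ at $v+x$ gives
\begin{equation}\label{eq.key}
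A_{c,z'}(x_i+t/n)-A_{c,z}(x_i)+\sum_{j\neq i}\bigl(\tau_{ij}(v+te_i)-\tau_{ij}(v)\bigr)\geq0.
\end{equation}
Since $x_i$ is an arbitrary real number, the additive function $A_{c,z'}-A_{c,z}$ is bounded below on $\R$, and so it vanishes. Thus $A_{c,z}=A_c$ does not depend on $z$.

By (F4), the games $v+te_i$ and $v+te_j$ have the same grand worth and the same dividends at all $T\supseteq\{i,j\}$. Therefore
\[
\tau_{ij}(v+te_i)=\tau_{ij}(v+te_j)=-\tau_{ji}(v+te_j).
\]
When we sum \eqref{eq.key} over $i$ with $x=0$, all transfers cancel, and we obtain $nA_c(t/n)\geq0$. Every $t>0$ can occur, because $Z$ is an unbounded interval. Hence $A_c(r)=\alpha(c)r$ with $\alpha(c)\geq0$.

\subsubsection{Proof of Corollary~\ref{cor.five}}

By Theorem~\ref{thm.main}, the symmetric immune rules are given by \eqref{eq.main} with $\tau=0$. Efficiency means $\beta(c)=c/n$, which gives (i). Under such a rule a null player receives $(1-\alpha(c))c/n$. For every $c$, the game $cu_1\in\V$ has a null player. So \textbf{N} holds if and only if $\alpha(c)=1$ for all $c\neq0$. Since $\ED(v)=0$ when $v(N)=0$, (ii) follows with $a=\alpha(0)$.

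\subsubsection{Proof of Theorem~\ref{thm.shapley}}

The Shapley value satisfies \textbf{I} and \textbf{S}$^-$, and it is immune by Theorem~\ref{thm.main}. Conversely, let $\varphi$ satisfy the axioms, and represent it as in \eqref{eq.main}. Then
\[
\varphi(v+x)=\varphi(v)+\alpha(v(N))\,x\quad\text{for all }x\in H.
\]
Taking $v$ additive, we see from \textbf{I} that $\alpha\equiv1$. Summing payoffs in additive games gives $\beta(c)=c/n$, so $\varphi$ is efficient.

Let $i$ and $j$ be symmetric in $v$. As $n\geq3$, there is $x\in H$ with $x_i=x_j=-\varphi_i(v)$. The two players are still symmetric in $v+x$, and $\varphi_i(v+x)=0$. By \textbf{S}$^-$, $0=\varphi_j(v+x)=\varphi_j(v)-\varphi_i(v)$. So $\varphi$ is symmetric, and Corollary~\ref{cor.five}(i) applies. By \textbf{I}, the factor in that corollary is identically one.

\subsubsection{Proof of Theorem~\ref{thm.open}}

By Proposition~\ref{pro.r}(ii), we must determine when $\varphi_i=\beta(c)+A_{c,z}(s_i)$ satisfies \textbf{W}.

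For $M=N$, it suffices that $\beta$ be nondecreasing. This is also necessary. Join two games of $\V$ with grand worths $c<c'$ by a segment. By compactness, there is $\varepsilon>0$ such that $w+te_N\in\V$ for all $w$ on the segment and all $t\in[0,\varepsilon]$. So \textbf{W} gives $\beta(b)\leq\beta(b+t)$ for all $b\in[c,c']$ and $t\in[0,\varepsilon]$, and hence $\beta(c)\leq\beta(c')$.

Next, suppose \textbf{W} holds for $M=\{1\}$, and fix a slice $(c,z_0)$. Averaging one of its games over all permutations gives a game $(c,z_0,0,y)\in\V$. Choose $\delta>0$ such that $(c,z,s,y)+te_1\in\V$ whenever $|z-z_0|<\delta$, $\|s\|\leq\delta$, and $0\leq t<2\delta$. Let $z,z'\in(z_0-\delta,z_0+\delta)$ satisfy $z'=z+(-1)^{n-1}t$ with $t>0$. By \textbf{W} and (F4),
\begin{equation}\label{eq.local}
A_{c,z'}(r+t/n)\geq A_{c,z}(r)\quad\text{for }|r|\leq\delta.
\end{equation}
With $z'=z_0$ and $r=0$, this shows that $A_{c,z_0}$ is nonnegative on $(0,\delta/n)$. The slice was arbitrary, so $A_{c,z}(r)=\alpha(c,z)r$ with $\alpha\geq0$ on all slices. Now \eqref{eq.local} with $r=\pm\delta$ gives
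\[
|\alpha(c,z')-\alpha(c,z)|\leq\alpha(c,z')\,\frac{|z'-z|}{n\delta}.
\]
The last fraction is less than $2/3$, so each of $\alpha(c,z)$ and $\alpha(c,z')$ is at most three times the other. Hence $\alpha(c,\cdot)\leq3\alpha(c,z_0)$ on $(z_0-\delta,z_0+\delta)$, and the same inequality shows that $\alpha(c,\cdot)$ is Lipschitz there.

Finally, let $A_{c,z}(r)=\alpha(c,z)r$ with $\alpha$ locally Lipschitz in $z$, and let $\varnothing\neq M\neq N$. By (F4), \textbf{W} for $M$ says that, for each $v\in\V$, the function
\[
g(t)=\alpha\bigl(c,z+(-1)^{n-|M|}t\bigr)\Bigl(s_M+t\big/\tbinom n{|M|}\Bigr)
\]
is nondecreasing on the open interval $\{t:v+te_M\in\V\}$. If it is, and if $\partial\alpha/\partial z$ exists at $(c,z)$, then $g'(0)\geq0$, which is \eqref{eq.diff}. Conversely, \eqref{eq.diff} at the games $v+te_M$ gives $g'(t)\geq0$ for almost all $t$. Since $g$ is locally Lipschitz, it is then nondecreasing.

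\subsubsection{Proof of Corollary~\ref{cor.dichotomy}}

The pairs $(c,z)$ that occur in $\V$ form an open convex set $U\subseteq\R^2$. Let $b(c,z)\in(0,\infty]$ be the supremum of $s_1$ on the slice at $(c,z)$. As $\V$ is convex, $b$ is concave. So it is either infinite on all of $U$, or finite and continuous on $U$. By invariance under permutations, $b$ is also the supremum of every $s_i$. Since $s_N=0$, we have $|s_M|\leq nb$ for all $M$. Thus $b$ is infinite in case (i) and finite in case (ii).

(i) On each slice, $s_1$ is unbounded above. Since $s_N=0$, some coordinate is unbounded below, and by invariance so is $s_1$. Then \eqref{eq.diff} for $M=\{1\}$ forces $\partial\alpha/\partial z=0$ wherever the derivative exists. As $\alpha(c,\cdot)$ is locally Lipschitz on an interval, it is constant. Conversely, every $\alpha\geq0$ that is independent of $z$ satisfies \eqref{eq.diff}.

(ii) Choose $(c_0,z_0)\in U$ with $z_0\neq0$. Choose $0<\delta<|z_0|$ such that the set $D=\{(c,z):|c-c_0|+|z-z_0|\leq\delta\}$ lies in $U$. Put $\beta(c)=c/n$ and
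\[
\alpha(c,z)=1+\varepsilon\max\{0,\ \delta-|c-c_0|-|z-z_0|\},\qquad \varepsilon=\frac1{n2^n\max_Db}.
\]
Then $\alpha\geq1$, and $|\partial\alpha/\partial z|$ is at most $\varepsilon$ on $D$ and zero outside $D$. So \eqref{eq.diff} holds, and the resulting rule is continuous, efficient, symmetric, and immune. A game with a dummy player has $z=0$, where $\alpha=1$. Every slice contains games with $s\neq0$, so the rule determines $\alpha$, and $\alpha(c_0,\cdot)$ is not constant. Hence the rule is not of the form in (i).

\subsubsection{Proof of Corollary~\ref{cor.young}}

The listed rules clearly satisfy the axioms. Conversely, each of \textbf{M} and \textbf{M}$^-$ implies \textbf{CM}, which together with \textbf{E} implies \textbf{R}.

(i) By Proposition~\ref{pro.r}(ii), $\varphi_i=c/n+A_{c,z}(s_i)$. Fix $v\in\V$. For all small $x\in H$ and small $a\in\R$, the games $v+x$ and $v+x+au_2$ lie in $\V$ and give player~1 the same marginal contributions. By \textbf{M},
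\[
a/n+A_{c+a,z}(r-a/n)=A_{c,z}(r)
\]
for all $r$ in an interval. So $A_{c+a,z}-A_{c,z}$ is constant on an interval and vanishes. The equation becomes $A_{c,z}(a/n)=a/n$ for all small $a$. Hence $A_{c,z}$ is the identity and $\varphi=\Sh$.

(ii) Raising $v(M)$ lowers neither $v(N)$ nor any marginal contribution of a member of $M$. So \textbf{M}$^-$ implies \textbf{W}, and Corollary~\ref{cor.five}(i) applies. Let $c<c'$ and $x_N=c$. The games $x$ and $x+(c'-c)u_N$ have the same $s$, so \textbf{M}$^-$ gives
\[
(c'-c)/n+\bigl(\alpha(c')-\alpha(c)\bigr)s_1\geq0.
\]
As $s_1$ is arbitrary, $\alpha$ is constant. Player~1 receives $(1-\alpha)/n$ in $u_2$ and zero in the null game, so \textbf{M}$^-$ also gives $\alpha\leq1$.

\subsection{Counterexamples}\label{app.counter}

Let $\V$ be upward closed. Each of the next four rules violates exactly one of the axioms \textbf{I}, \textbf{S}$^-$, \textbf{W}, and \textbf{R} of Theorem~\ref{thm.shapley}.

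The equal division value violates \textbf{I}.

The rule $\varphi_i(v)=v(\{1,\dots,i\})-v(\{1,\dots,i-1\})$ violates \textbf{S}$^-$ at $u_N$.

The rule that equals $\Sh$ if $d^v(N)=0$ and $\ED$ otherwise satisfies \textbf{I}, and it satisfies \textbf{R} and \textbf{S} by Proposition~\ref{pro.r}. It differs from $\Sh$ at $u_N+u_1$, so it violates \textbf{W}.

For the last rule, let $q(v)=\min_{i\neq j}|d^v(N\setminus\{i\})-d^v(N\setminus\{j\})|$, and put
\[
\varphi_1=\Sh_1+2^{-n-1}q,\qquad\varphi_2=\Sh_2-2^{-n-1}q,\qquad\varphi_k=\Sh_k\quad(k\geq3).
\]
We have $q=0$ in every game with two symmetric players or a dummy player. So the rule satisfies \textbf{E}, \textbf{S}, \textbf{N}, and \textbf{I}. Adding $te_M$ changes $q$ by at most $2t$ and raises $\Sh_M$ by at least $2^{-n}t$, so it satisfies \textbf{W}. A reallocation by a coalition with at most $n-2$ members does not change $q$. Hence \textbf{R} holds for these coalitions, and by efficiency for $N$. But the rule differs from $\Sh$ at $\sum_ii\,u_{N\setminus\{i\}}$, so it violates \textbf{R}.

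Finally, let $\V$ be the set of monotone games. Put $\varepsilon=2^{-n-2}$, assign zero payoffs in the null game, and otherwise let
\[
\varphi(v)=\ED(v)+\Bigl(1+\varepsilon\,\frac{d^v(N)}{v(N)}\Bigr)\bigl(\Sh(v)-\ED(v)\bigr).
\]
In a monotone game, $|z|\leq2^nc$ and $|s_M|\leq c$. The rule is therefore continuous. It is efficient and symmetric, satisfies \textbf{R} by Lemma~\ref{lem.cm}, and equals $\Sh$ in games with a dummy player. Along a segment of monotone games in the direction $e_M$, with $\varnothing\neq M\neq N$, the derivative of $\varphi_M$ is
\[
\frac{1+\varepsilon z/c}{\binom n{|M|}}+(-1)^{n-|M|}\,\frac{\varepsilon s_M}{c}\geq\frac34\,2^{-n}-2^{-n-2}>0.
\]
So the rule satisfies \textbf{W}. It differs from the Shapley value at $u_N+u_1$, and thus also serves as a counterexample on the nonnegative superadditive games.

\end{document}
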